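\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAA}{Theorem A'}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[An elementary proof of the Myers-Steenrod theorem]
{An elementary proof of the Myers-Steenrod theorem for Finsler metrics of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53B40, 53C60, 53B20}
\keywords{Finsler metric, isometries, Myers-Steenrod theorem, Binet-Legendre metric,
polarization}

\begin{document}

\begin{abstract}
Matveev and Troyanov proved that a distance preserving bijection between Finsler
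manifolds whose Binet-Legendre metrics are of class $C^{k,\alpha}$, $k+\alpha>0$,
is of class $C^{k+1,\alpha}$. They reduced the problem to the Riemannian case,
which they took from the literature. We give a short proof of the whole statement,
including the Riemannian case and the endpoints $\alpha=0$ and $\alpha=1$.
Harmonic coordinates, elliptic estimates and quasiconformal maps are replaced by
the polarization identity and a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to answer the following question by elementary means:
\emph{why does a distance preserving bijection have one more derivative than the
metrics it relates?}

\smallskip

For Finsler manifolds, the sharp form of this phenomenon was established by
V.~Matveev and M.~Troyanov \cite{MT2017}. It is expressed in terms of the
\emph{Binet-Legendre metric} $g_F$, a Riemannian metric built from the unit balls
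of the Finsler metric $F$ (see \S\ref{BL}). Their main result consists of the two
theorems below. Throughout the paper
\[
 k\in\{0,1,2,\dots\},\qquad 0\le\alpha\le1,\qquad k+\alpha>0,
\]
and $C^{k,0}$ means $C^k$. Unless more is stated, a Finsler metric is merely
continuous; it need not be reversible or strictly convex.

\begin{theoremA}
Suppose that $(M_1,F_1)$ and $(M_2,F_2)$ are Finsler manifolds with
$g_{F_1}$ and $g_{F_2}$ of class $C^{k,\alpha}_\loc$. Then every distance
preserving bijection $\phi:M_1\to M_2$ is of class $C^{k+1,\alpha}_\loc$ and
satisfies $\phi^*F_2=F_1$.
\end{theoremA}

\begin{theoremB}
The metric $g_F$ is of class $C^{k,\alpha}_\loc$ whenever $F$ is.
\end{theoremB}

Applied to $\phi$ and to $\phi^{-1}$, they give:

\begin{corollaryC}
Between Finsler manifolds of class $C^{k,\alpha}_\loc$, every distance preserving
bijection is a $C^{k+1,\alpha}_\loc$-diffeomorphism.
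\end{corollaryC}

The difficulty of Theorem A lies in the case of H\"older or Lipschitz Riemannian
metrics, which is quoted and not proved in \cite{MT2017}. For $0<\alpha<1$ it comes
from Reshetnyak's work on quasiconformal maps \cite{Resh1978}, or from Taylor's
argument with harmonic coordinates and elliptic regularity \cite{Taylor}. The
classes $C^{0,1}$ and $C^1$ are taken from a separate paper of Sabitov
\cite{Sabitov}.

We replace all of these by one computation. On a ball of radius $r$, freeze the
coefficients of both Riemannian metrics. Then $\phi$ preserves squared distances up
to $O(r^{2+\alpha})$. By polarization it preserves scalar products with the same
error, so it is affine up to $O(r^{1+\alpha})$. Comparing the radii $r$ and $r/2$
gives $\phi\in C^{1,\alpha}$. This works for $\alpha=1$ as well, and from there the
higher derivatives are reached by differentiating the isometry equation. Beyond
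calculus, we use only Rademacher's theorem and the mollification of Lipschitz maps.

\medskip

Here is the plan. Definitions and textbook facts are gathered in \S\ref{prelim}.
The Riemannian case, which contains the simplification, is proved in \S\ref{riem}.
Theorems A and B are proved in \S\ref{proofA} and \S\ref{proofB}, along the lines
of \cite{MT2017}. The last section reviews earlier proofs and the origin of the
ideas used here.

\section{Preliminaries}\label{prelim}

\subsection{Finsler metrics}

Manifolds carry an atlas of class at least $C^{k+1,\alpha}$, so that the statements
above make sense. A \emph{Finsler metric} on $M$ is a continuous function
$F:TM\to[0,\infty)$ which is convex and positively homogeneous of degree one on
each tangent space and vanishes only on the zero section. It is \emph{of class}
$C^{k,\alpha}_\loc$ if it has this regularity away from the zero section.
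The distance $d_F(x,y)$ is the infimum of $\int F(\gamma,\dot\gamma)\,dt$ over all
$C^1$ curves $\gamma$ from $x$ to $y$. It need not be symmetric. In a chart,
$|\cdot|$ is the Euclidean norm and $B(p,r)$ is the open Euclidean ball.

\begin{lemma}\label{local}
Let $p\in M$ and $\lambda>1$, and fix a chart around $p$. For all $x,y$ in some
neighborhood of $p$,
\begin{equation}\label{eq.local}
 \lambda^{-1}F(p,y-x)\le d_F(x,y)\le\lambda F(p,y-x).
\end{equation}
Moreover, a sequence $x_j$ in $M$ tends to $p$ if and only if $d_F(p,x_j)\to0$.
\end{lemma}

\begin{proof}
On a small closed ball $B$ centered at $p$ we have
$\lambda^{-1}F(p,\cdot)\le F(z,\cdot)\le\lambda F(p,\cdot)$ for all $z\in B$.
The segment from $x$ to $y$ gives the upper bound. By Jensen's inequality, a curve
from $x$ to $y$ inside $B$ has length at least $\lambda^{-1}F(p,y-x)$. Applying
this to initial arcs, we find $\delta>0$ such that every curve which starts in
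$\frac12B$ and leaves $B$ has length at least $\delta$. Hence the lower bound holds
when $x,y\in\frac12B$ and $F(p,y-x)<\delta$. Finally, $d_F(p,\cdot)\ge\delta$
outside $B$, and $B$ may be taken arbitrarily small. Together with the upper bound,
this gives the last assertion.
\end{proof}

\subsection{The Binet-Legendre metric}\label{BL}

In a chart, let $\Omega_x=\{v\in\R^n\mid F(x,v)<1\}$. Following
\cite{Centore,MT2012}, define $g_F(x)$ to be the inverse of the positive definite
matrix
\begin{equation}\label{eq.BL}
 G(\Omega_x)=\frac{n+2}{\operatorname{vol}(\Omega_x)}\int_{\Omega_x}vv^{T}\,dv .
\end{equation}
For an invertible matrix $A$, a change of variables gives
$G(A\Omega)=A\,G(\Omega)A^T$. Therefore \emph{a linear isomorphism between tangent
spaces that preserves the Finsler norms also preserves the Binet-Legendre scalar
products.} In particular $g_F$ does not depend on the chart.

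\subsection{Lipschitz and H\"older maps}\label{facts}

Rademacher's theorem states that a Lipschitz map $f$ on an open subset of $\R^n$ is
differentiable almost everywhere. Its pointwise and distributional derivatives
agree; see \cite{EG} for both facts. Mollifying $f$, one obtains at once:
\begin{enumerate}[(a)]
\item (Mean value inequality.) Let $\|\cdot\|$ and $\|\cdot\|'$ be norms. If
$\|df_z(v)\|'\le\Lambda\|v\|$ for a.e.\ $z$ in a ball and all $v$, then
$\|f(x)-f(y)\|'\le\Lambda\|x-y\|$ on that ball.
\item If $df$ coincides a.e.\ with a continuous map, then $f$ is $C^1$.
\end{enumerate}
We also use the following consequence of the product and chain rules.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item For $m\ge0$, the class $C^{m,\alpha}_\loc$ contains $C^{m+1}$. It is stable
under products, under composition on the left with smooth maps, and under
composition on the right with $C^{m+1}$ maps.
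\end{enumerate}

\section{Regularity of Riemannian isometries}\label{riem}

\begin{theorem}\label{th.riem}
Let $g$ and $h$ be Riemannian metrics of class $C^{k,\alpha}_\loc$ on open sets
$\U_1$ and $\U_2$ of $\R^n$. If $\phi:\U_1\to\U_2$ is a bilipschitz bijection with
$\phi^*h=g$ almost everywhere, then $\phi$ is of class $C^{k+1,\alpha}_\loc$.
\end{theorem}

\begin{proof}
In Steps 1--3 we assume $k=0$, so that $0<\alpha\le1$.

Let $\psi=\phi^{-1}$, and let $L\ge1$ be a Lipschitz constant for both $\phi$ and
$\psi$. These maps preserve null sets, so the chain rule gives $\psi^*g=h$ a.e.
Fix a closed ball $K\subset\U_1$. We consider
\[
 p\in K,\qquad q=\phi(p),\qquad 0<r\le r_0,
\]
where $r_0$ is so small that all the balls $B(p,r)$ and $B(q,Lr)$ lie in fixed
compact subsets of $\U_1$ and $\U_2$. All constants below, including those implied
by $O(\cdot)$, are uniform: they depend only on $g,h,\phi,\alpha,K$ and $r_0$.
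Write $\langle\cdot,\cdot\rangle_p$ and $\langle\cdot,\cdot\rangle_q$ for the
constant scalar products $g_p$ and $h_q$ on $\R^n$. Their norms $|\cdot|_p$ and
$|\cdot|_q$ are uniformly comparable to $|\cdot|$.

\medskip

\emph{Step 1: $\phi$ almost preserves squared distances.}
For a.e.\ $z\in B(p,r)$ and all $v\in\R^n$, the H\"older continuity of $h$ and $g$
gives
\begin{align*}
 |d\phi_z(v)|_q^2
 &=h_{\phi(z)}\big(d\phi_z(v),d\phi_z(v)\big)+O(r^\alpha|v|^2)\\
 &=g_z(v,v)+O(r^\alpha|v|^2)\ \le\ (1+Cr^\alpha)\,|v|_p^2 .
\end{align*}
By the mean value inequality, $|\phi(x)-\phi(y)|_q^2\le(1+Cr^\alpha)|x-y|_p^2$ for
$x,y\in B(p,r)$. The same argument for $\psi$ on the ball $B(q,Lr)$, which contains
$\phi(x)$ and $\phi(y)$, gives $|x-y|_p^2\le(1+C'r^\alpha)|\phi(x)-\phi(y)|_q^2$.
Both squared distances are $O(r^2)$, so
\begin{equation}\label{eq.dist}
 |\phi(x)-\phi(y)|_q^2=|x-y|_p^2+O(r^{2+\alpha}),\qquad x,y\in B(p,r).
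\end{equation}

\medskip

\emph{Step 2: $\phi$ is almost affine.}
Apply \eqref{eq.dist} to the three sides of the triangle $p,x,y$. The identity
$2\langle a,b\rangle=|a|^2+|b|^2-|a-b|^2$ yields
\begin{equation}\label{eq.polar}
 \langle\phi(x)-q,\phi(y)-q\rangle_q=\langle x-p,y-p\rangle_p+O(r^{2+\alpha}),
 \qquad x,y\in B(p,r).
\end{equation}
Let $e_1,\dots,e_n$ be an orthonormal basis for $\langle\cdot,\cdot\rangle_q$, and
let $c>0$ be a uniform constant with $c|e_i|<1/L$. The points
$y_i=\psi(q+cr\,e_i)$ lie in $B(p,r)$. Take $y=y_i$ in \eqref{eq.polar} and divide
by $cr$:
\[
 \langle\phi(x)-q,e_i\rangle_q
 =\Big\langle x-p,\frac{y_i-p}{cr}\Big\rangle_p+O(r^{1+\alpha}).
\]
On the left is the $i$-th coordinate of $\phi(x)-q$, and the first term on the
right is linear in $x-p$. Thus there is a linear map $A_{p,r}$ such that
\begin{equation}\label{eq.affine}
 \phi(x)=\phi(p)+A_{p,r}(x-p)+O(r^{1+\alpha}),\qquad x\in B(p,r).
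\end{equation}

\medskip

\emph{Step 3: comparison of scales.}
Let $p,p'\in K$ with $|p-p'|\le r/2$. The affine maps given by \eqref{eq.affine}
for $(p,r)$ and for $(p',r/2)$ differ by $O(r^{1+\alpha})$ on
$B(p',r/2)\subset B(p,r)$. An affine map bounded by $b$ on a ball of radius $\rho$
has linear part of norm at most $b/\rho$. Hence
\begin{equation}\label{eq.scales}
 A_{p,r}-A_{p',r/2}=O(r^\alpha).
\end{equation}
From now on let $r$ run through the values $2^{-j}r_0$, $j\ge0$. Taking $p'=p$ and
summing a geometric series, we see that $A_{p,r}$ has a limit $A_p$ as $r\to0$, and
that $A_{p,r}=A_p+O(r^\alpha)$. Given $x\in K$ with $0<|x-p|\le r_0/2$, choose $r$
with $r/4<|x-p|\le r/2$. Then \eqref{eq.affine}, and \eqref{eq.scales} with $p'=x$,
become
\[
 \phi(x)=\phi(p)+A_p(x-p)+O(|x-p|^{1+\alpha}),\qquad A_x-A_p=O(|x-p|^\alpha).
\]
So $\phi$ is differentiable at every interior point $p$ of $K$, and $d\phi_p=A_p$
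is $\alpha$-H\"older in $p$. This proves the theorem for $k=0$.

\medskip

\emph{Step 4: higher derivatives.}
Let $k\ge1$ and $0\le\alpha\le1$. The metrics are locally Lipschitz, so
$\phi\in C^{1,1}_\loc$ by the case just proved. Its second derivatives exist a.e.,
and they are symmetric because they are distributional derivatives.
Put $H=h\circ\phi$ and
\[
 T_{lij}=\partial_lg_{ij}-(\partial_lH)(\partial_i\phi,\partial_j\phi).
\]
Differentiating $g_{ij}=H(\partial_i\phi,\partial_j\phi)$, we get a.e.
\[
 T_{lij}=H(\partial_l\partial_i\phi,\partial_j\phi)
        +H(\partial_i\phi,\partial_l\partial_j\phi),
\]
and therefore $T_{ijl}+T_{jil}-T_{lij}=2H(\partial_i\partial_j\phi,\partial_l\phi)$.
The vectors $\partial_l\phi$ form a basis whose Gram matrix for $H$ is $(g_{lm})$.
With $(g^{lm})$ the inverse matrix, it follows that
\begin{equation}\label{eq.second}
 \partial_i\partial_j\phi
 =\frac12\sum_{l,m}g^{lm}\,(T_{ijl}+T_{jil}-T_{lij})\,\partial_m\phi
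 \qquad\text{a.e.}
\end{equation}
The right side is a polynomial in the entries of $g^{-1}$, $dg$, $(dh)\circ\phi$
and $d\phi$. It is continuous, so $\phi\in C^2$ by \S\ref{facts}(b), and
\eqref{eq.second} holds everywhere. If $\phi\in C^s$ with $2\le s\le k$, the right
side is $C^{s-1}$, whence $\phi\in C^{s+1}$. Thus $\phi\in C^{k+1}$. By
\S\ref{facts}(c) the right side is then $C^{k-1,\alpha}_\loc$, that is,
$\phi\in C^{k+1,\alpha}_\loc$.
\end{proof}

\noindent\textbf{Remarks. 1.)} The points $y_i$ are responsible for the sharp
exponent. Used only for the endpoints and the midpoint of a segment,
\eqref{eq.dist} bounds the \emph{square} of the deviation of $\phi$ from an affine
map by $O(r^{2+\alpha})$, which leads to $C^{1,\alpha/2}$. In \eqref{eq.polar} the
deviation is paired with vectors of length comparable to $r$ in $n$ orthogonal
directions, and no square root is taken.

\smallskip

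\noindent\textbf{2.)} The conclusion cannot be improved, and it fails for
$k=\alpha=0$; see \cite[\S2.3]{MT2017} and \cite[\S6]{CH}.

\section{Proof of Theorem A}\label{proofA}

By Lemma \ref{local}, $\phi$ is a homeomorphism, and near each point it is a
bilipschitz bijection between open subsets of charts. In particular the dimensions
agree. If $\phi$ is differentiable at $p$, then \eqref{eq.local} at $p$ and at
$\phi(p)$, with $\lambda$ arbitrarily close to $1$, shows that for every $v$
\begin{equation}\label{eq.norms}
\begin{split}
 F_1(p,v)&=\lim_{t\downarrow0}\frac{d_{F_1}(p,p+tv)}{t}\\
 &=\lim_{t\downarrow0}\frac{d_{F_2}(\phi(p),\phi(p+tv))}{t}
 =F_2\big(\phi(p),d\phi_p(v)\big).
\end{split}
\end{equation}
So $d\phi_p$ is injective, hence invertible, and by \S\ref{BL} it preserves the
Binet-Legendre scalar products. Rademacher's theorem now gives
$\phi^*g_{F_2}=g_{F_1}$ a.e., and Theorem \ref{th.riem} gives
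$\phi\in C^{k+1,\alpha}_\loc$. Consequently \eqref{eq.norms} holds at every point,
which means $\phi^*F_2=F_1$. \qed

\subsection{Extension of Theorem A to Dini continuous metrics}

The argument depends very little on the form of the modulus $r^\alpha$. Let
$\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with
$\omega(0)=0$, and suppose that $\omega_1(r)=\int_0^r\omega(t)\,dt/t$ is finite.

\begin{theoremAA}
Let $\phi$ be a distance preserving bijection between Finsler manifolds with $C^2$
atlases. If both Binet-Legendre metrics have local modulus of continuity
$O(\omega)$, then $\phi$ is $C^1$ and $d\phi$ has local modulus of continuity
$O(\omega_1)$.
\end{theoremAA}

\begin{proof}
The reduction to the Riemannian case is unchanged. By concavity $\omega(t)/t$ is
nonincreasing. Hence $\omega(\Lambda r)\le\Lambda\omega(r)$ and
$\omega_1(\Lambda r)\le\Lambda\omega_1(r)$ for $\Lambda\ge1$, and
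$\omega(s)\le2\int_{s/2}^s\omega(t)\,dt/t$. The proofs of
\eqref{eq.dist}--\eqref{eq.scales} therefore apply with $\omega(r)$ in place of
$r^\alpha$. The geometric series in Step 3 becomes
$\sum_{j\ge0}\omega(2^{-j}r)\le2\omega_1(r)$, and the rest of that step holds with
$\omega_1(r)$ in place of $r^\alpha$.
\end{proof}

\section{Regularity of the Binet-Legendre metric}\label{proofB}

\begin{proof}[Proof of Theorem B]
In polar coordinates, \eqref{eq.BL} reads
\[
 G(\Omega_x)=
 \frac{n\int_{S^{n-1}}uu^T\,F(x,u)^{-n-2}\,d\sigma(u)}
      {\int_{S^{n-1}}F(x,u)^{-n}\,d\sigma(u)},
\]
where $\sigma$ is the surface measure. Since $F(x,u)>0$ for $u\ne0$, both
integrands are $C^{k,\alpha}_\loc$ functions of $(x,u)$ there, by
\S\ref{facts}(c). Their $x$-derivatives up to order $k$ are thus jointly
continuous, and those of order $k$ are locally $\alpha$-H\"older in $x$, uniformly
in $u\in S^{n-1}$. Differentiation under the integral sign shows that both
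integrals are $C^{k,\alpha}_\loc$. Division by a positive number and inversion of a
positive definite matrix are smooth operations, so $g_F$ is $C^{k,\alpha}_\loc$.
\end{proof}

\section{A short history of the proofs}\label{history}

We follow the accounts in \cite{MT2017} and \cite{Braun}, where more details can be
found. The first proofs, by Myers and Steenrod \cite{MS} and by Calabi and Hartman
\cite{CH}, were based on geodesics. For $C^{0,\alpha}$ metrics with $\alpha<1$,
geodesics can be less regular than was claimed in \cite{CH}, and that method yields
$C^{1,\alpha/2}$ in place of $C^{1,\alpha}$; see Lytchak and Yaman \cite{LY}. The
sharp result for $0<\alpha<1$ was obtained through quasiconformal maps by
Reshetnyak \cite{Resh1978} ($k=0$) and Shefel' \cite{Shefel} ($k\ge1$). Sabitov
\cite{Sabitov} settled the case $k+\alpha=1$.

\smallskip

The simplest earlier proof known to us is Taylor's \cite{Taylor}, for $\alpha<1$.
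It rests on the existence of harmonic coordinates for H\"older metrics and on the
$C^{1,\alpha}$ regularity of weak solutions of elliptic equations. Nonlinear
versions of this method treat conformal maps \cite{JLS} and, very recently,
Lorentzian isometries \cite{Braun}; in the latter paper the Lipschitz case needs an
additional $W^{2,2}$ estimate. Steps 1--3 above take the place of this elliptic
theory and of the separate treatment of Lipschitz metrics.

\smallskip

Smooth strongly convex Finsler metrics were treated by Brickell \cite{Brickell} and
by Deng and Hou \cite{DH}, and uniformly convex H\"older ones in \cite{LY}.
Theorems A and B are due to Matveev and Troyanov \cite{MT2017}, and so is the idea
of combining Rademacher's theorem with the Binet-Legendre metric. The reduction in
\S\ref{proofA} is theirs, with the blow-up argument shortened to \eqref{eq.norms},
and the proof in \S\ref{proofB} is theirs too.

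\smallskip

The ingredients of \S\ref{riem} are classical. That a map of small strain is close
to a rigid motion is a theorem of F.~John \cite{John}. The use of scalar products
to study approximate isometries is found in \cite{HU,John,ATV}. Steps 1 and 2 are a
weak form of John's estimate, which is especially easy because an affine
approximation suffices and because the test points can be chosen in the target.
Step 3 is the standard argument behind Campanato's description of H\"older spaces
\cite{Campanato}. The principle of deducing differentiability from a stability
estimate at all scales is familiar from Reshetnyak's work on the much harder
stability of Liouville's theorem \cite{Resh1994}. Formula \eqref{eq.second} is the
transformation law of the Christoffel symbols, used for the same induction in
\cite[\S5]{CH}. What we contribute is the observation that these elementary steps
are enough to prove the sharp theorem for all $k$ and $\alpha$. We are not aware of
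an earlier proof along these lines.

\end{document}
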